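\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remm}[theo]{Remark}
\newenvironment{rem}{\pushQED{\qed}\remm}{\popQED\endremm}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\bbM{\mathbb{M}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\cc{\mathrm{c}}
\def\supp{\mathrm{supp}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\Sym{\mathrm{Sym}}
\def\gr{\mathrm{gr}}
\def\Fr{\mathrm{Fr}}
\def\rce{\mathrm{rce}}
\def\colim{\mathrm{colim}}
\def\hocolim{\mathrm{hocolim}}
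\def\holim{\mathrm{holim}}
\def\Loc{\mathbf{Loc}}
\def\Vect{\mathbf{Vec}}
\def\Ch{\mathbf{Ch}}
\def\DD{\mathbf{D}}
\def\EE{\mathbf{E}}
\def\LLL{\mathfrak{L}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\OO{\mathcal{O}}
\def\sk{\vspace{1mm}}

\title{Rigidity of gauge symmetry in homotopy AQFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent This paper shows that the homotopy time-slice axiom of algebraic quantum field theory (AQFT) determines which forms gauge symmetry can take. The central result is a rigidity theorem for additive theories on $m$-dimensional globally hyperbolic spacetimes with fewer than $m$ generations of non-propagating ghosts: the ghost sector is topological, and it is classified by a finite-dimensional chain complex with a homotopy action of $\mathrm{SO}(m-1)$. No Lagrangian, positivity or continuous dependence on the metric is assumed. For theories satisfying descent, it follows that the relative Cauchy evolution is trivial on ghost homology. On Minkowski spacetime, linear gauge symmetries are forced to be those of $p$-forms. For interacting theories we obtain a derivation of the gauge principle: every perturbative gauge theory with one generation of ghosts and a semisimple gauge Lie algebra, whose linearization extends to all spacetimes, is a Yang-Mills connection coupled to matter.
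\end{abstract}

\renewcommand{\baselinestretch}{0.8}\normalsize
\tableofcontents
\renewcommand{\baselinestretch}{1.0}\normalsize


\section{\label{sec:intro}Introduction and summary}
A locally covariant algebraic quantum field theory (AQFT) \cite{BFV} assigns observables to all
globally hyperbolic spacetimes at once. Its dynamics is expressed by the time-slice axiom,
which leads to the relative Cauchy evolution (RCE) and thereby to the stress-energy tensor.
Gauge theories are described by {\em homotopy AQFTs} \cite{BSWhomotopy}, whose observables
form chain complexes containing ghosts and antifields, and for which the time-slice axiom holds
up to quasi-isomorphism. Bruinsma, Fewster and Schenkel \cite{BFS} constructed the RCE for
linear homotopy AQFTs, and their rectification theorem was generalized in \cite{BCS}.
For the linear Yang-Mills model of \cite{LinearYM}, they found by a computation with Green operators
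that the RCE acts trivially on ghost homology, in line with the expectation
that ghosts carry no energy.
\sk

This computation points to a more basic question. The axioms of homotopy AQFT say nothing about
connections, structure groups or differential forms, and they appear to allow arbitrary
higher homotopical structure. Nevertheless, the ghosts in the standard examples
\cite{LinearYM,BMS,BMS2} are always organized by the de Rham complex.
{\em Which gauge symmetries do the axioms actually allow?}
The goal of this paper is to answer this question for theories whose ghosts do not propagate,
in the sense that the ghost homology on Minkowski spacetime is finite-dimensional.
This homology is dual to the space of (higher) gauge transformations that fix the zero
field configuration. On Minkowski spacetime it is finite-dimensional for Yang-Mills fields and $p$-forms,
but also for linearized gravity, conformal gravity and higher spin gauge fields.
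So the hypothesis does not anticipate the answer.
\sk

The main result is the Rigidity Theorem \ref{theo:rigidity}. Let $\LLL$ be any
functor from $m$-dimensional spacetimes to chain complexes that satisfies the homotopy time-slice
axiom and a weak form of additivity. We prove that each finite-dimensional homology group
of $\LLL$ is a {\em constant} functor on the spacetimes with Cauchy surface $\bbR^{m-1}$.
If there are fewer than $m$ generations of ghosts, then the whole ghost sector on these spacetimes,
including all of its homotopy coherence data, is classified by a finite-dimensional chain complex
with a homotopy action of $\mathrm{SO}(m-1)$. Thus the only way in which gravity can mix with gauge symmetry
is a twist by characteristic classes, as in the Green-Schwarz mechanism.
If $\LLL$ satisfies descent, its ghost homology on every spacetime is twisted singular homology
and the RCE acts trivially on it (Corollary \ref{cor:rce}). This explains the observation
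of \cite{BFS} in a model-independent way. The proof requires neither a Lagrangian, nor Green operators,
nor positivity, and $\LLL$ need not even depend continuously on the metric.
\sk

We then apply the theorem to Poincar\'e invariant gauge theories on Minkowski spacetime
and ask which of them extend, in any way whatsoever, to all spacetimes.
For free theories, Theorem \ref{theo:pforms} shows that the gauge transformations must be
those of $p$-forms, up to Stueckelberg pairs. Theorem \ref{theo:particles} determines
the possible massless particles in each dimension $m\geq 4$. For interacting theories,
Theorem \ref{theo:YM} derives the {\em gauge principle}. Its input is a perturbative classical
gauge theory with one generation of ghosts and arbitrary tensor fields, gauge transformations and numbers of derivatives.
If the gauge Lie algebra $\g$ is semisimple and the linearized theory extends to all spacetimes, then
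the theory consists of a $\g$-connection and of matter fields in linear representations of $\g$,
again up to Stueckelberg pairs. The connection is not part of the input but is constructed in the proof.
\sk

Let us relate these results to earlier work. The known uniqueness theorems for Yang-Mills theory
\cite{Wald,BBH} deform a given collection of free Maxwell fields, whereas we derive
the form of the free gauge symmetry as well. Fewster's Coleman-Mandula theorem \cite{FewsterCM}
constrains the global symmetries of ordinary locally covariant theories. The Weinberg-Witten
theorem \cite{WeinbergWitten} constrains massless particles in the presence of a stress-energy tensor.
Benedetti, Casini and Mag\'an \cite{BCM} extended it to higher dimensions and traced it
to the principle that generalized symmetries cannot carry Poincar\'e charges.
Lemma \ref{lem:trivial} and Theorem \ref{theo:particles} are counterparts of these statements
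in which the time-slice axiom replaces the stress-energy tensor and the Hilbert space.
Green-Schwarz mixing of higher symmetries with gravity is discussed in \cite{CDI}.
Our proofs combine three established techniques: spacetime deformation \cite{FNW,FewsterSplit},
the connectivity theorems of Haefliger \cite{Haefliger} and Hurder \cite{Hurder}
for classifying spaces of foliations, and formal linearization \cite{Weinstein} together with
the elimination of contractible pairs in BRST theory \cite{Brandt}.
The step that connects them is the observation that the time-slice axiom turns
the ghost sector into a local system on the Haefliger space of Lorentzian metrics.
\sk

The paper is organized as follows. In Section \ref{sec:elementary} we show that a finite-dimensional
functor satisfying the time-slice axiom inverts all morphisms between topologically trivial spacetimes.
Section \ref{sec:homotopytype} determines the homotopy type of the category of these spacetimes
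below degree $m$. The two results are combined in Section \ref{sec:rigidity} to prove the rigidity theorem.
Sections \ref{sec:free} and \ref{sec:interacting} contain the applications to free and to interacting theories.
In Section \ref{sec:example} we use $p$-form gauge theories to show that twists do occur and that our
range of degrees is optimal. Appendix \ref{app:quoted} states the theorems that we quote.


\section{\label{sec:elementary}Elementary spacetimes and the time-slice axiom}
In this section we fix our setting and prove the Lorentzian geometric part of the rigidity theorem.
Let $m\geq 2$ and $n:=m-1$. We write $\Loc$ for (a small model of) the category of oriented and time-oriented
globally hyperbolic $m$-dimensional spacetimes of signature $(+-\cdots-)$. Its morphisms are the isometric
embeddings that preserve both orientations and have causally convex open image.
A morphism is {\em Cauchy} if its image contains a Cauchy surface. Minkowski spacetime is denoted by $\bbM$,
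and $O_r:=\{\vert x\vert+\vert t\vert<r\}\subseteq\bbM$ is the double cone of radius $r$.
Chain complexes are real and homologically graded. As in \cite{BFS},
field observables have degree $0$, ghost observables have negative degrees and
antifield observables have positive degrees.
\begin{defi}\label{def:theory}
A {\em linear theory} is a functor $\LLL:\Loc\to\Ch_\bbR$ with the following properties:
\begin{enumerate}[(i)]
\item {\em Homotopy time-slice axiom:} $\LLL$ sends Cauchy morphisms to quasi-isomorphisms.
\item {\em Additivity:} The map $\colim_{r\to\infty}\,\LLL(O_r)\to\LLL(\bbM)$ is a quasi-isomorphism.
\end{enumerate}
\end{defi}
A linear homotopy AQFT in the sense of \cite{BFS} is obtained by quantizing a functor $\LLL$
that is endowed with a Poisson structure. We will never use the latter.
Additivity is automatic if $\LLL(M)$ consists of compactly supported sections of natural vector bundles.
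\sk

We call a spacetime {\em elementary} if it has a smooth spacelike Cauchy surface diffeomorphic to $\bbR^n$,
and we denote by $\DD\subseteq\Loc$ the full subcategory of elementary spacetimes.
By the splitting theorem \cite{BernalSanchez}, each $M\in\DD$ is of the form
\begin{flalign}\label{eqn:splitting}
M\,=\,\bbR\times\bbR^n\quad,\qquad g\,=\,\beta\,\dd t^2-h_t\quad,
\end{flalign}
where $\beta>0$, the $h_t$ are Riemannian metrics and all level sets of $t$ are Cauchy surfaces.
\sk

Let $(t,x)$ be local coordinates on an oriented and time-oriented Lorentzian manifold $N$, such that $\dd t$ is timelike
and $t$ increases towards the future. We call a set
\begin{flalign}
\Lambda\,=\,\big\{\vert x\vert+c\,\vert t-t_0\vert<a\big\}\quad,\qquad a,c>0\quad,
\end{flalign}
a {\em lens} if its closure in $\bbR^m$ lies in the range of the coordinates and every causal vector $v$
at a point of this closure obeys the speed bound $\vert\dd x(v)\vert\leq c\,\vert\dd t(v)\vert$.
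\begin{lem}\label{lem:lens}
A lens is an elementary spacetime with Cauchy surface $\Lambda\cap\{t=t_0\}$.
It is causally convex in $N$ if $t$ extends to a time function on $N$.
Consequently, every point of $N$ has arbitrarily small elementary neighborhoods,
and these can be chosen causally convex if $N\in\Loc$.
\end{lem}
\begin{proof}
We have $\Lambda=\{u_+<a\}\cap\{u_-<a\}$ with $u_\pm:=\vert x\vert\pm c\,(t-t_0)$.
Along a future directed causal curve in the closure of $\Lambda$, the function $u_+$
is non-decreasing and $u_-$ is non-increasing. So such a curve can reach the boundary from the inside
only at a time $t>t_0$, and it can enter $\Lambda$ only at a time $t<t_0$. This proves the claim about causal convexity.
An inextendible causal curve in $\Lambda$ is a Lipschitz graph over a time interval. Hence it has
two endpoints on the boundary and meets $\{t=t_0\}$ exactly once.
For the last claim take $c$ large and $a$ small, and for $N\in\Loc$ take for $t$ the time function of a splitting.
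\end{proof}

The next proof is a variant of the deformation argument of \cite{FNW,FewsterSplit}.
We let space expand so quickly that a given small region contains a large flat double cone in its domain of dependence.
\begin{propo}\label{propo:deformation}
\begin{enumerate}[(a)]
\item Each $M\in\DD$ is connected to $\bbM$ by a zig-zag of Cauchy morphisms in $\DD$.
\item Let $H:\DD\to\Vect_\bbR$ be a functor that sends Cauchy morphisms to isomorphisms.
If $H(\bbM)$ is finite-dimensional and $H(O_r)\to H(\bbM)$ is surjective for some $r$,
then $H$ sends every morphism to an isomorphism.
\end{enumerate}
\end{propo}
\begin{proof}
Let $f:N\to M$ be a morphism in $\DD$ and let $r\geq 1$. We choose \eqref{eqn:splitting} such that
the coordinates are oriented and $\{t=0,\,\vert x\vert\leq 2\}\subseteq f(N)$.
We take $c\geq 3$ so large that the speed bound holds on
$Z:=\{\vert t\vert\leq 1,\,\vert x\vert\leq 3\}$ and that the lens $\Lambda:=\{\vert x\vert+c\,\vert t\vert<2\}$ lies in $f(N)$.
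Set $\delta:=1/(5c)$ and choose smooth functions $\chi_\pm:\bbR\to[0,1]$ of $t$, such that
$\chi_+=0$ for $t\leq\delta$, $\chi_+=1$ for $t\geq 2\delta$, $\chi_-=1$ for $t\leq 3\delta$ and $\chi_-=0$ for $t\geq 4\delta$.
Let $\widetilde{M}$ be $\bbR\times\bbR^n$ with the metric
\begin{flalign}
\widetilde{g}\,:=\,\big(\chi_-\,\beta^{-1}+\chi_+\big)^{-1}\,\dd t^2-\big(\chi_-\,h_t+\chi_+\,r^2\,\dd x^2\big)\quad.
\end{flalign}
It agrees with $g$ for $t\leq\delta$, and for $t\geq 4\delta$ it agrees with $\eta:=\dd t^2-r^2\,\dd x^2$, which
we use as the metric of $\bbM$. A $\widetilde{g}$-causal vector is $g$-causal if $t<3\delta$ and $\eta$-causal
if $t>2\delta$. Since the level sets of $t$ are Cauchy for both $g$ and $\eta$,
a $\widetilde{g}$-causal curve along which $t$ tends to a finite limit has an endpoint.
Hence these level sets are Cauchy for $\widetilde{g}$. Indicating by subscripts $-$ and $+$ the intersections
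with $\{t<\delta\}$ and $\{t>4\delta\}$, we obtain Cauchy morphisms
\begin{flalign}\label{eqn:zigzag}
M~\longleftarrow~M_-=\widetilde{M}_-~\longrightarrow~\widetilde{M}~\longleftarrow~\widetilde{M}_+=\bbM_+~\longrightarrow~\bbM\quad.
\end{flalign}
This proves (a).
\sk

For (b), choose $r\geq 1$ as in the hypothesis and call a morphism {\em onto} if $H$ sends it to a surjection.
By (a), all values of $H$ have the same finite dimension, so it suffices to show that $f$ is onto.
The speed bound on $Z$ holds also for $\eta$ and $\widetilde{g}$. Hence $\Lambda$ is a lens in $\widetilde{M}$, and
$\Lambda^\prime:=\{\vert x\vert+c\,\vert t-5\delta\vert<1\}\subseteq\Lambda$ is a lens in both $\widetilde{M}$ and $\bbM$.
Its Cauchy surface $\{t=5\delta,\,\vert x\vert<1\}$ is a flat ball of radius $r$, so $\Lambda^\prime_+$ is included
by a Cauchy morphism in a translate of $O_r$. Therefore $\Lambda^\prime_+\to\bbM$ is onto,
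and by \eqref{eqn:zigzag} so is $\Lambda^\prime_+\to\widetilde{M}$. The latter factors through $(\Lambda,\widetilde{g})$,
and $\Lambda_-\to(\Lambda,\widetilde{g})$ is Cauchy, so $\Lambda_-\to\widetilde{M}$ is onto.
Using \eqref{eqn:zigzag} again, $\Lambda_-\to M$ is onto. This morphism factors through $f$.
\end{proof}


\section{\label{sec:homotopytype}Homotopy type of the category of elementary spacetimes}
A functor that inverts all morphisms of $\DD$ is the same as a local system on the classifying
space $\vert\DD\vert$. The purpose of this section is to compute this space in low degrees.
\sk

Let $G:=\mathrm{SO}_0(1,n)$ be the proper orthochronous Lorentz group, which is homotopy equivalent to $\mathrm{SO}(n)$.
We denote by $\pi:\Fr(M)\to M$ the principal $G$-bundle of oriented and time-oriented orthonormal frames.
The homotopy orbit space of $\Phi:=\hocolim_{M\in\DD}\,\Fr(M)$ is $\hocolim_{M\in\DD}\,M\simeq\vert\DD\vert$,
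because elementary spacetimes are contractible. This gives a fiber sequence
\begin{flalign}\label{eqn:fibersequence}
\Phi~\longrightarrow~\vert\DD\vert~\stackrel{\nu}{\longrightarrow}~BG\,\simeq\,B\mathrm{SO}(m-1)\quad.
\end{flalign}

We first describe $\Phi$ in terms of Haefliger structures. By a {\em local isometry} we mean an isometry
between open subsets that preserves both orientations. A {\em chart} on a manifold $T$ is a smooth map
$\alpha:U\to\Fr(M)$, with $U\subseteq T$ open and $M\in\DD$. Two charts $\alpha$ and $\alpha^\prime$ are
{\em compatible} if near each point of their common domain $\alpha^\prime=\varphi_\ast\circ\alpha$ for some local isometry $\varphi$.
Let $Y(T)$ be the set of maximal atlases of compatible charts. This defines a sheaf of sets $Y$ on the site of manifolds.
We use the facts on such sheaves and their shapes that are listed in \ref{item:shape} of Appendix \ref{app:quoted}.
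\begin{lem}\label{lem:shape}
The shape of $Y$ is $\Phi$. In particular, homotopy classes of maps $T\to\Phi$
correspond naturally to concordance classes in $Y(T)$.
\end{lem}
\begin{proof}
Since the shape preserves colimits, it suffices to show that the canonical map
$\colim_{M\in\DD}\,\Fr(M)\to Y$ is an equivalence, where the colimit is formed in $\infty$-sheaves.
This can be checked on the stalks at $0\in\bbR^k$. The stalk of the colimit is $\vert\EE\vert$, where $\EE$ is the
category of pairs $(M,\alpha)$ consisting of $M\in\DD$ and a germ $\alpha:(\bbR^k,0)\to\Fr(M)$.
The stalk of $Y$ is the set of such pairs modulo compatibility.
\sk

An isometric embedding of a connected manifold is determined by its value on one frame, so
there is at most one morphism from one object of $\EE$ to another. Objects that are joined by a morphism are compatible.
Conversely, let $(M,\alpha)$ and $(M^\prime,\alpha^\prime)$ be compatible via $\varphi$. By Lemma \ref{lem:lens},
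there are a causally convex neighborhood $U^\prime\subseteq M^\prime$ of $\pi\alpha^\prime(0)$ in the image of $\varphi$
and an elementary neighborhood $U\subseteq\varphi^{-1}(U^\prime)$ of $\pi\alpha(0)$ that is causally convex in $M$.
Then $\varphi(U)$ is causally convex in $U^\prime$, hence in $M^\prime$, and $(U,\alpha)$ maps to both objects.
So the components of $\EE$ are the compatibility classes, and each of them is a cofiltered preorder and thus contractible.
\end{proof}

Lemma \ref{lem:shape} identifies $\Phi$ with the classifying space for framed Haefliger structures
of codimension $m$ with a transverse Lorentzian metric. That such a space is $(m-1)$-connected
is due to Hurder \cite{Hurder}, following Haefliger \cite{Haefliger}.
We give the argument for our model $Y$, which avoids a comparison of definitions.
\begin{theo}\label{theo:connectivity}
The map $\nu:\vert\DD\vert\to B\mathrm{SO}(m-1)$ is $m$-connected, i.e.\ it
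induces a bijection on $\pi_k$ for $k<m$ and a surjection on $\pi_m$.
\end{theo}
\begin{proof}
By \eqref{eqn:fibersequence} and Lemma \ref{lem:shape}, we have to show that each $\xi\in Y(S^k)$ with $0\leq k\leq m-1$
is concordant to a section that is pulled back from a point. Represent $\xi$ by finitely many charts
$\alpha_i:U_i\to\Fr(M_i)$ and choose an open cover $\{U_i^\prime\}$ of $S^k$ with $\overline{U_i^\prime}\subseteq U_i$.
\sk

We first thicken $\xi$. For $x\in U_i$ and small $v\in\bbR^m$, let $\widehat{\alpha}_i(x,v)\in\Fr(M_i)$ be the parallel transport of
the frame $\alpha_i(x)$ for unit time along the geodesic with initial velocity $\alpha_i(x)\,v$.
Local isometries preserve geodesics and parallel transport. By compactness, there is a ball
$B\subseteq\bbR^m$ around $0$ such that the $\widehat{\alpha}_i$ are defined and compatible on the sets $U_i^\prime\times B$.
They define an extension $\widehat{\xi}\in Y(W)$ of $\xi$ to $W:=S^k\times B$.
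The pullbacks of the soldering forms glue to a $1$-form $\theta:TW\to\bbR^m$.
Along $S^k\times\{0\}$ it is the identity on the directions tangent to $B$, so it is pointwise surjective
after shrinking $B$. Its kernel is locally $\ker\dd(\pi\widehat{\alpha}_i)$. Hence it defines a foliation of $W$
whose normal bundle is trivialized by $\theta$.
\sk

Let $V\subseteq\bbR^m$ be an open tubular neighborhood of $S^k\subseteq\bbR^{k+1}\subseteq\bbR^m$.
The retraction $V\to S^k\subseteq W$ and the standard coframe $TV\to\bbR^m$ form
a bundle epimorphism from $TV$ to this normal bundle. The Gromov-Phillips theorem \ref{item:GP} provides a smooth
map $f:V\to W$, homotopic to the retraction, such that $e:=f^\ast\theta$ is a coframe that is
homotopic through coframes to the standard one.
\sk

Any coframe $e$ on an open subset $V\subseteq\bbR^m$ determines a Lorentzian metric and two orientations, by requiring
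that its dual frame is a section of $\Fr(V)$. Restricting this section to elementary open subsets of $V$,
which cover $V$ by Lemma \ref{lem:lens}, gives an element $y(e)\in Y(V)$.
For $e=f^\ast\theta$, the definition of the soldering form shows that the differential of $\pi\widehat{\alpha}_i f$
sends the dual frame of $e$ to $\widehat{\alpha}_i f$. So $\pi\widehat{\alpha}_i f$ is locally an isometry and $y(e)=f^\ast\widehat{\xi}$.
Hence $\xi$ is concordant to $y(e)\vert_{S^k}$. Cutting off the homotopy of coframes,
we obtain a coframe $e^\prime$ on all of $\bbR^m$ that equals $e$ near $S^k$.
Thus $y(e)\vert_{S^k}=y(e^\prime)\vert_{S^k}$, and the claim follows by contracting $\bbR^m$ to a point.
\end{proof}

\begin{cor}\label{cor:factorization}
Let $\mathcal{C}$ be an $\infty$-category whose mapping spaces have no homotopy above degree $m-2$.
Then each functor $\DD\to\mathcal{C}$ that sends all morphisms to equivalences
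factors through $\nu$, uniquely up to contractible choice. If $\mathcal{C}$ is an ordinary category,
each such functor is isomorphic to a constant one.
\end{cor}
\begin{proof}
Such a functor is a map from $\vert\DD\vert$ to the maximal $\infty$-groupoid in $\mathcal{C}$, which is $(m-1)$-truncated.
By Theorem \ref{theo:connectivity}, $\nu$ induces an equivalence of $(m-1)$-truncations.
The last claim holds because $BG$ is simply connected.
\end{proof}


\section{\label{sec:rigidity}Rigidity theorem for ghost observables}
We now combine the previous two sections. By a {\em $G$-complex} we mean a chain complex $V$ with a homotopy
coherent action of the homotopy type $G\simeq\mathrm{SO}(m-1)$, i.e.\ a functor from the
$\infty$-groupoid $BG$ to the derived $\infty$-category of real vector spaces.
It determines the functor
\begin{flalign}\label{eqn:twistedchains}
\Loc\,\ni\,M~\longmapsto~C_\bullet(M;V)\,:=\,\big(C_\bullet(\Fr(M))\otimes V\big)_{hG}
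\end{flalign}
of singular chains with coefficients in the local system associated with the frame bundle.
This construction depends only on the $G$-space $\Fr(M)$ and preserves homotopy colimits of $G$-spaces.
Its restriction to $\DD$ is the composition of $V$ with $\nu$.
\sk

The {\em ghost sector} of a linear theory $\LLL$ is the truncation $\tau_{<0}\LLL$, which retains the homology in negative degrees.
We call it {\em finite} if $H_k(\LLL(\bbM))$ is finite-dimensional for $-m<k<0$ and zero for $k\leq -m$.
A $p$-form gauge field contributes in degree $-p$, so this range covers all $p\leq m-1$,
which are all values of $p$ for which there is a field strength.
To pass to spacetimes of arbitrary topology, let $\DD_M$ be the poset of elementary causally convex open subsets
of $M\in\Loc$. We say that $\LLL$ satisfies {\em descent} if
\begin{flalign}\label{eqn:descent}
\hocolim_{U\in\DD_M}\,\LLL(U)~\longrightarrow~\LLL(M)
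\end{flalign}
is a quasi-isomorphism for every $M$.
\begin{rem}\label{rem:descent}
Descent holds for the compactly supported sections of any bounded natural complex of differential operators.
Indeed, for a single vector bundle $E$, the augmented bar complex of \eqref{eqn:descent} is obtained by applying $\Gamma_\cc(M;-)$
to a complex of sheaves of $C^\infty_M$-modules, built from the extensions by zero of the sheaves of sections of $E\vert_U$.
This complex is exact on stalks because the $U\in\DD_M$ containing a given point form a cofiltered poset by Lemma \ref{lem:lens}.
The functor $\Gamma_\cc(M;-)$ is exact on $C^\infty_M$-modules.
\end{rem}

The following rigidity theorem is our main result.
\begin{theo}\label{theo:rigidity}
Let $\LLL$ be a linear theory in dimension $m\geq 2$.
\begin{enumerate}[(a)]
\item If $H_k(\LLL(\bbM))$ is finite-dimensional for some $k\in\bbZ$, then the functor $H_k\LLL:\DD\to\Vect_\bbR$ is
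isomorphic to a constant functor. In particular, the Poincar\'e group acts trivially on $H_k(\LLL(\bbM))$.
\item If the ghost sector of $\LLL$ is finite, then there is a $G$-complex $V$, unique up to equivalence, with
\begin{flalign}\label{eqn:classification}
\tau_{<0}\LLL\,\simeq\,C_\bullet(-;V)
\end{flalign}
as functors on $\DD$. The $G$-complexes that arise are precisely those whose homology is finite-dimensional and
concentrated in degrees $-m<k<0$.
\item If in addition $\LLL$ satisfies descent, then for $k<0$ there are isomorphisms
\begin{flalign}
H_k(\LLL(M))\,\cong\,H_k(M;V)
\end{flalign}
that are natural in $M\in\Loc$.
\end{enumerate}
\end{theo}
\begin{proof}
(a) By additivity and finite-dimensionality, $H_k(\LLL(O_r))\to H_k(\LLL(\bbM))$ is surjective for large $r$.
Hence $H_k\LLL$ inverts all morphisms of $\DD$ by Proposition \ref{propo:deformation}, and Corollary \ref{cor:factorization} applies.
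\sk

(b) Let $\mathcal{C}$ be the $\infty$-category of chain complexes with homology in degrees $-m<k<0$.
The $j$-th homotopy group of the space of maps from $X$ to $X^\prime$ in $\mathcal{C}$ is
$\bigoplus_k\Hom(H_k(X),H_{k+j}(X^\prime))$, which vanishes for $j>m-2$.
By (a), $\tau_{<0}\LLL$ is a functor $\DD\to\mathcal{C}$ that sends all morphisms to equivalences.
Corollary \ref{cor:factorization} gives existence and uniqueness of $V$.
Conversely, for any $V$ the functor \eqref{eqn:twistedchains} is a linear theory, because Cauchy morphisms
and the inclusions $O_r\to\bbM$ are homotopy equivalences.
\sk

(c) Take the homotopy colimit over $\DD_M$ of the cofiber sequence $\tau_{\geq 0}\LLL\to\LLL\to\tau_{<0}\LLL$.
The first term has no homology in negative degrees and the second one is $\LLL(M)$ by descent.
By \ref{item:SvK} and Lemma \ref{lem:lens}, we have $\hocolim_{U\in\DD_M}\,\Fr(U)\simeq\Fr(M)$, so by \eqref{eqn:classification}
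the third term is $C_\bullet(M;V)$. All of this is natural in $M$, and the long exact homology sequence gives the claim.
\end{proof}

Let us apply this to the relative Cauchy evolution. Let $h$ be a compactly supported perturbation of the metric $g$ of $M\in\Loc$,
such that $g+h$ defines an object $M_h\in\Loc$ and $g+sh$ is Lorentzian for all $s\in[0,1]$.
The regions $M_\pm:=M\setminus J^\mp_M(\supp\,h)$ are included by Cauchy morphisms $i_\pm$ in $M$ and $j_\pm$ in $M_h$.
By \cite[Proposition 6.1]{BFS}, the RCE acts on $H_k(\LLL(M))$ as
\begin{flalign}\label{eqn:rce}
\rce_{(M,h)}\,=\,(i_-)_\ast\,(j_-)_\ast^{-1}\,(j_+)_\ast\,(i_+)_\ast^{-1}\quad.
\end{flalign}
\begin{cor}\label{cor:rce}
Let $\LLL$ be a linear theory. Then $\rce_{(M,h)}$ is the identity on $H_k(\LLL(M))$ in each of the following cases:
\begin{enumerate}[(a)]
\item $M$ is elementary and $H_k(\LLL(\bbM))$ is finite-dimensional.
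\item $M$ is arbitrary, $k<0$, and $\LLL$ has a finite ghost sector and satisfies descent.
\end{enumerate}
\end{cor}
\begin{proof}
In case (a) all four spacetimes are elementary and Theorem \ref{theo:rigidity} (a) applies.
For (b), solve $\dot{a}_s=-\frac{1}{2}\,(g+sh)^{-1}\,h\,a_s$ with $a_0=\id$ for a family of endomorphisms of $TM$.
Then $a_s$ is an isometry from $g$ to $g+sh$. So $a_1$ induces an isomorphism of $G$-bundles
$a:\Fr(M)\to\Fr(M_h)$ that is the identity away from $\supp\,h$. On frame bundles we therefore have $j_\pm=a\,i_\pm$,
and Theorem \ref{theo:rigidity} (c) turns \eqref{eqn:rce} into $a_\ast^{-1}\,a_\ast=\id$.
\end{proof}

\begin{rem}\label{rem:twists}
The classification in Theorem \ref{theo:rigidity} is explicit. Since $BG$ is simply connected,
$V$ is built from the trivial local systems $H_k(V)=H_k(\LLL(\bbM))$ by Postnikov invariants. The successive obstructions
to its triviality lie in the groups
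\begin{flalign}
H^j\big(B\mathrm{SO}(m-1);\bbR\big)\otimes\Hom\big(H_k(V),H_{k+j-1}(V)\big)\quad,\qquad 2\leq j\leq m-1\quad.
\end{flalign}
The first factor consists of polynomials in the Pontryagin classes and, for odd $m$, the Euler class of space.
For $m\geq 4$ it vanishes if $j<4$. So in four dimensions there are no twists at all, and (c) reads as
\begin{flalign}
H_k(\LLL(M))\,\cong\,\bigoplus_{p=1}^3 H_{k+p}(M;\bbR)^{\oplus n_p}\quad,\qquad k<0\quad,
\end{flalign}
with $n_p:=\dim H_{-p}(\LLL(\bbM))$. Three natural numbers thus determine the ghost sector.
\end{rem}


\section{\label{sec:free}Free gauge theories on Minkowski spacetime}
In this section we determine what the rigidity theorem says about field equations.
Let $R:=\bbR[\partial_0,\dots,\partial_n]$ be the algebra of constant coefficient differential operators
and let $\m\subseteq R$ be the ideal generated by the $\partial_\mu$.
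A {\em Minkowski complex} is a bounded chain complex $C$ with $C_k=R\otimes E_k$, where the $E_k$ are finite-dimensional
tensor representations of $G$, and with an $R$-linear and $G$-equivariant differential $\dd$.
Its elements are the linear combinations of derivatives of the fields, ghosts and antifields of a free Poincar\'e
invariant gauge theory. All representations of $G$ obtained from $C$ are unions of finite-dimensional
tensor representations, hence completely reducible. We will use this repeatedly to choose equivariant lifts.
\sk

The complex of linear observables of $C$ is $\LLL_C:=C^\infty_\cc(\bbM)\otimes_R C$.
We call $C$ {\em extendable} if there is a linear theory $\LLL$ such that
$H_k(\LLL(\bbM))\cong H_k(\LLL_C)$ as representations of the Poincar\'e group, for all $k$.
This is a weak requirement. It allows arbitrary curvature couplings and auxiliary fields,
and $\LLL$ need not be given by differential operators.
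\begin{lem}\label{lem:trivial}
If $C$ is extendable and $H_k(C)$ is finite-dimensional, then $G$ acts trivially on $H_k(C)$
and the $\partial_\mu$ act by zero.
\end{lem}
\begin{proof}
The joint spectrum of the $\partial_\mu$ on $H_k(C)$ is a finite $G$-invariant subset of $\bbC^m$. Since $G$ is connected,
it is contained in $\{0\}$, so $\m^j\,H_k(C)=0$ for some $j\geq 1$. The moment map
\begin{flalign}
C^\infty_\cc(\bbM)\big/\m^j\,C^\infty_\cc(\bbM)~\longrightarrow~R/\m^j~~,\quad [f]~\longmapsto~\int_\bbM f(x)\,e^{-x^\mu\partial_\mu}\,\dd^mx
\end{flalign}
is $R$-linear, $G$-equivariant and surjective. Its source is a cyclic $R/\m^j$-module by Nakayama's lemma, because
$C^\infty_\cc(\bbM)/\m\,C^\infty_\cc(\bbM)=H^m_\cc(\bbM)=\bbR$. Hence it is an isomorphism.
By flatness \ref{item:flat}, we obtain $H_k(\LLL_C)\cong C^\infty_\cc(\bbM)\otimes_R H_k(C)\cong H_k(C)$,
where the translation by $a$ acts as $e^{-a^\mu\partial_\mu}$. Now apply Theorem \ref{theo:rigidity} (a).
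\end{proof}

For $1\leq p\leq m-1$, let $K^p$ be the truncated Koszul complex with $K^p_k=R\otimes\bigwedge^{k+p}\bbR^m$ for $-p\leq k\leq 0$.
It is the Minkowski complex of a $p$-form gauge field with its usual tower of ghosts and no field equation.
Its only homology in negative degrees is $H_{-p}(K^p)=\bbR$.
\begin{theo}\label{theo:pforms}
Let $C$ be an extendable Minkowski complex such that $n_p:=\dim H_{-p}(C)$ is finite for $1\leq p\leq m-1$ and zero for $p\geq m$.
Then there is an $R$-linear and $G$-equivariant chain map
\begin{flalign}\label{eqn:kappa}
\kappa\,:\,\bigoplus_{p=1}^{m-1}(K^p)^{\oplus n_p}~\longrightarrow~C
\end{flalign}
that induces an isomorphism on homology in all negative degrees.
\end{theo}
\begin{proof}
It suffices to realize each class in $H_{-p}(C)$ by a chain map $K^p\to C$.
By Lemma \ref{lem:trivial}, the class is represented by a $G$-invariant cycle, which defines the map in degree $-p$.
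Suppose that the map is defined up to degree $k<0$. The composition
$\bigwedge^{k+p+1}\bbR^m\to K^p_k\to C_k$ takes values in cycles and induces an equivariant map to the
trivial representation $H_k(C)$. This map is zero because $0<k+p+1<m$.
So the composition lifts equivariantly to $C_{k+1}$, and we extend the lift $R$-linearly.
\end{proof}

The map \eqref{eqn:kappa} selects local expressions in the fields that transform as $p$-form gauge fields.
Its mapping cone is a bounded complex of free modules that is exact, hence split, in negative degrees.
This means that all further ghosts belong to contractible (Stueckelberg) pairs.
\sk

Next we determine the massless particle content for $m\geq 4$. For this we complexify and regard $R$ as the algebra of polynomials
on momentum space $\bbC^m$. Let $\mathcal{N}\subseteq\bbC^m\setminus\{0\}$ be the set of non-zero null momenta, which is the zero set of
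$\square\in R$. It is a single orbit of $\mathrm{SO}(m,\bbC)$, and the stabilizer of $\zeta\in\mathcal{N}$ is
$\mathrm{SO}(m-2,\bbC)\ltimes\bbC^{m-2}$. We write $H:=H_0(C)$ for the module of gauge invariant linear fields,
$H_\zeta$ for its localization at $\zeta$, and $P$ for its fiber at $\zeta$. We call $C$ an {\em ordinary free BV theory} if
\begin{enumerate}[(i)]
\item $C$ is self-dual, i.e.\ there is an equivariant isomorphism of complexes $\Hom_R(C_k,R)\cong C_{1-k}$, up to the sign change
$\partial\mapsto-\partial$;
\item $H_k(C)$ is finite-dimensional for $k\neq 0$;
\item $\square$ annihilates $H_\zeta$, and $\bbC^{m-2}$ acts trivially on $P$.
\end{enumerate}
Condition (i) holds if $C$ comes from a quadratic BV action. By (ii), $P$ is dual to the space of plane waves
of momentum $\zeta$ modulo gauge transformations. Condition (iii) says that these describe ordinary
massless particles, without dipole ghosts.
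\begin{theo}\label{theo:particles}
Let $m\geq 4$ and let $C$ be an extendable ordinary free BV theory. Then each irreducible
$\mathrm{SO}(m-2,\bbC)$-summand of $P$ is a summand of $\bigwedge^p\bbC^{m-2}$ for some $p$.
All of these representations occur.
\end{theo}
\begin{proof}
Call an equivariant module {\em negligible} if it is finite-dimensional with trivial $G$-action. Such a module is a sum of copies of $R/\m$,
and negligible modules are closed under subquotients and extensions. Consider the spectral sequence
\begin{flalign}
\Ext^i_R\big(H_k(C),R\big)~\Longrightarrow~H^{i+k}\big(\Hom_R(C,R)\big)\,\cong\,H_{1-i-k}(C)\quad.
\end{flalign}
The module $\Ext^i_R(R/\m,R)$ is $\bigwedge^m\bbC^m$ for $i=m$ and zero otherwise. By Lemma \ref{lem:trivial},
all terms with $k\neq 0$ are therefore negligible, and so is the abutment for $i+k\neq 1$.
Hence $\Ext^i_R(H,R)$ is negligible for $i\geq 2$. By local duality \ref{item:duality}, the sheaf cohomology
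$H^j(\bbC^m\setminus\{0\},H)$ is a trivial representation for $1\leq j\leq m-3$.
\sk

By (iii), near each point of $\mathcal{N}$ the support of $H$ lies in $\mathcal{N}$. So the part of the sheaf $H$ on $\bbC^m\setminus\{0\}$
that is supported on $\mathcal{N}$ is a direct summand, and it is the homogeneous vector bundle on $\mathcal{N}$ with fiber $P$.
Take an irreducible summand of $P$ and let $\lambda=(\lambda_1,\dots,\lambda_{r-1})$ be the highest weight of its dual,
where $r=\lfloor m/2\rfloor$. Conjugating by a reflection if necessary, we can assume $\lambda_{r-1}\geq 0$.
The projection from $\mathcal{N}$ to the projective quadric $Q$ is affine, and it pushes the corresponding bundle forward
to $\bigoplus_{k\in\bbZ}\mathcal{E}_{(k,\lambda)}$, in the notation of \ref{item:Bott}.
Hence $H^j(Q,\mathcal{E}_{(k,\lambda)})$ is a trivial representation for all $k$ and all $1\leq j\leq m-3$.
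\sk

Suppose that $s:=\lambda_1\geq 2$. Let $j$ be the largest index with $\lambda_j=s$, so that $1\leq j\leq r-1\leq m-3$,
and set $k:=s-j-1$. The cyclic permutation $w$ that moves entry $0$ to position $j$ has length $j$, and
\begin{flalign}
w\big((k,\lambda)+\rho\big)-\rho\,=\,\big(\underbrace{s-1,\dots,s-1}_{j+1},\lambda_{j+1},\dots,\lambda_{r-1}\big)
\end{flalign}
is dominant and non-zero. By Bott's theorem \ref{item:Bott}, $H^j(Q,\mathcal{E}_{(k,\lambda)})$ is then a non-trivial
representation, which is a contradiction. Hence $\lambda_1\leq 1$, which characterizes the summands of exterior powers.
They are realized by the $p$-form theories in Section \ref{sec:example}.
\end{proof}

Note that the theorem makes no claim about massive particles, which do not contribute to
the cohomology groups in its proof.


\section{\label{sec:interacting}Interacting theories and the gauge principle}
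We now turn to perturbative classical gauge theories. On curved spacetimes, such a theory is described by a
functor $\h$ from $\Loc^{\mathrm{op}}$ to the $\infty$-category of dg-Lie algebras (equivalently, $L_\infty$-algebras),
with fields in degree $-1$, gauge parameters in degree $0$ and higher gauge parameters in positive degrees.
The rigidity theorem extends to the Lie structure on the gauge parameters.
\begin{propo}\label{propo:Lie}
Suppose that $\h$ sends Cauchy morphisms to equivalences, that $\h(\bbM)\simeq\holim_r\,\h(O_r)$, and that
$H_k(\h(\bbM))$ is finite-dimensional for $0\leq k\leq m-2$ and zero for $k>m-2$. Then the restriction of
$\tau_{\geq 0}\h$ to $\DD$ is pulled back along $\nu$ from a unique dg-Lie algebra with homotopy $\mathrm{SO}(m-1)$-action.
In particular, $H_0\h$ is a constant Lie algebra on $\DD$.
\end{propo}
\begin{proof}
For $k\geq 0$, the spaces $H_k(\h(O_r))$ are finite-dimensional by Proposition \ref{propo:deformation} (a).
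So the $\lim^1$-terms vanish and $H_k(\h(\bbM))\cong\lim_r H_k(\h(O_r))$ injects into $H_k(\h(O_r))$ for large $r$.
Applying Proposition \ref{propo:deformation} (b) to the dual vector spaces shows that $\tau_{\geq 0}\h$ inverts all morphisms of $\DD$.
The forgetful functor from connective dg-Lie algebras to connective complexes is conservative and preserves limits, so
it detects truncated objects. Hence the values of $\tau_{\geq 0}\h$ have $(m-2)$-truncated mapping spaces,
and Corollary \ref{cor:factorization} applies.
\end{proof}

Proposition \ref{propo:Lie} concerns the gauge transformations that fix the zero configuration.
In the rest of this section we determine all gauge transformations. We work on Minkowski spacetime, and
from curved spacetimes we need only the extendability of the linearized theory.
\sk

Let $C$ be a Minkowski complex with one generation of ghosts, i.e.\ $C_k=0$ for $k<-1$.
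The algebra of local functions of the fields, ghosts and antifields is the degree-wise completion
$\OO:=\prod_{j\geq 0}\Sym^j_\bbR(C)$. The group $G$ acts on it by automorphisms and the $\partial_\mu$ act by derivations.
An {\em interacting theory} with linearization $C$ is a continuous derivation $s$ of $\OO$ of degree $-1$ with $s^2=0$,
that commutes with $G$ and the $\partial_\mu$, and that is given on $C$ by $\dd$ plus terms of polynomial degree at least two.
Any local Poincar\'e invariant solution of the classical master equation with this field content gives an example, after expanding around an invariant
solution of the field equations. We do not require an action functional, and the gauge algebra may be open.
\sk

The {\em on-shell BRST algebra} $B$ is the quotient of $\OO$ by the closed ideal generated by $C_k$ and $s(C_k)$, for all $k\geq 1$.
This sets the antifields to zero and imposes the field equations $s(C_1)$. We write $B^q$ for the part of ghost number $q$,
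i.e.\ of degree $-q$, and $F^jB$ for the image of the elements of polynomial degree at least $j$. This filtration is complete, and
\begin{flalign}\label{eqn:grB}
\gr\,B\,=\,{\textstyle\bigwedge}(C_{-1})\otimes\Sym(C_0)/I\quad,
\end{flalign}
where $I$ is the ideal of lowest order terms of consequences of the field equations.
Let $\mathcal{H}:=H(\gr\,B,\dd)$. An element $x\in F^jB$ with $sx\in F^{j+1}B$ has a class $[x]\in\mathcal{H}$ of polynomial degree $j$,
and $[x]\mapsto[sx]$ is a square zero derivation $\dd_1$ of $\mathcal{H}$ that raises both the polynomial degree and the ghost number by one.
\begin{lem}\label{lem:E1}
Suppose that $C$ is extendable and that $\g:=H_{-1}(C)^\ast$ is finite-dimensional. Then
$\mathcal{H}=\bigwedge(\g^\ast)\otimes S$, where $S$ is the part of ghost number zero, and $S$ is generated as an algebra by its linear part $S^1=H_0(C)$.
The map $\dd_1$ is the Chevalley-Eilenberg differential of a Lie algebra structure on $\g$ and of an action of $\g$ on $S$,
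which commutes with $G$ and the $\partial_\mu$. If $\g$ is semisimple, then $S$ is a union of finite-dimensional $\g$-modules.
\end{lem}
\begin{proof}
Choose a vector space complement $W$ of the cycles $Z\subseteq C_0$, with basis $\{w_i\}$.
On \eqref{eqn:grB} we have $\dd=\sum_i(\dd w_i)\,\partial/\partial w_i$, with linearly independent $\dd w_i$.
So $I$ is stable under all $\partial/\partial w_i$, and Taylor's formula gives $I=\Sym(W)\otimes J$ for an ideal $J\subseteq\Sym(Z)$.
Hence $\gr\,B$ is the tensor product of $\bigwedge(\g^\ast)\otimes\Sym(Z)/J$ with the Koszul complex $\Sym(W)\otimes\bigwedge(\dd W)$,
whose homology is $\bbR$. The linear part of $J$ is $\dd C_1$. This proves the first claim with $S=\Sym(Z)/J$.
By counting degrees, $\dd_1$ maps $\g^\ast$ to $\bigwedge^2\g^\ast$ and $S^j$ to $\g^\ast\otimes S^j$, so $\dd_1^2=0$ makes it a
Chevalley-Eilenberg differential. It commutes with $G$ and the $\partial_\mu$, which act trivially on $\g^\ast$ by Lemma \ref{lem:trivial}.
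This proves the second claim.
\sk

For the last claim it suffices to consider $H:=S^1$. This is an $R$-module with a finite number $l$ of generators, on which $\g$ acts $R$-linearly.
For a maximal ideal $\n\subseteq R$, the composition factors of the finite-dimensional $\g$-module $H/\n^jH$
occur already in $H/\n H$, so they have real dimension at most $2l$. There are only finitely many such irreducible
representations, so their common annihilator in the enveloping algebra has finite codimension.
By complete reducibility it annihilates all $H/\n^jH$, and by Krull's intersection theorem it annihilates $H$.
\end{proof}

We call $\g$ the {\em gauge Lie algebra} of the theory, and from now on we assume that it is semisimple and that $C$ is extendable.
By Lemma \ref{lem:trivial}, the map $E_{-1}\to H_{-1}(C)=\g^\ast$ is surjective. Let $N$ be its kernel and choose an equivariant splitting
$E_{-1}=\g^\ast\oplus N$. Then
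\begin{flalign}\label{eqn:ghostsplitting}
C_{-1}\,=\,(R\otimes\g^\ast)\oplus(R\otimes N)\quad,\qquad \dd C_0\,=\,(\m\otimes\g^\ast)\oplus(R\otimes N)\quad.
\end{flalign}
The inclusion of $\g^\ast$ defines an element $c_1\in(B^1\otimes\g)^G$, where $G$ acts trivially on $\g$.
We call $c\in(B^1\otimes\g)^G$ {\em admissible} if $c-c_1\in F^2$. By a {\em multiplet} we mean
a finite-dimensional tensor representation $U$ of $G$ with a commuting action of $\g$.
For admissible $c$ we set
\begin{flalign}
\Omega(c)\,:=\,sc+\tfrac{1}{2}\,[c,c]\quad,\qquad s_c\,x\,:=\,sx+c\cdot x\quad\text{for }x\in(B\otimes U)^G\quad.
\end{flalign}
Then $s_c^2$ is the action of $\Omega(c)\in F^2$, and the Bianchi identity $s_c\,\Omega(c)=0$ holds.
\begin{lem}\label{lem:step}
Let $c$ be admissible, $U$ a multiplet and $q\in\{1,2\}$. For every $x\in F^j(B^q\otimes U)^G$ with $j\geq 1$ and $s_cx=0$,
there is $y\in F^{j-1}(B^{q-1}\otimes U)^G$ with $x-s_cy\in F^{j+1}$. If $[x]=0$, then one can take $y\in F^j$.
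\end{lem}
\begin{proof}
Taking $G$-invariants is exact, so the associated graded of $(B\otimes U)^G$ has homology $\bigwedge(\g^\ast)\otimes(S\otimes U)^G$.
On it, $s_c$ induces the Chevalley-Eilenberg differential with coefficients in $(S\otimes U)^G$, and $[x]$ is a cocycle.
The coefficient module is a union of finite-dimensional ones by Lemma \ref{lem:E1}, so its cohomology in degrees $1$ and $2$
vanishes by Whitehead's lemmas. Hence there is $y_1\in F^{j-1}$ with $s_cy_1\in F^j$ and $[x-s_cy_1]=0$. If $[x]=0$, we take $y_1=0$.
The vanishing of this class means that $x-s_cy_1-s_cy_2\in F^{j+1}$ for some $y_2\in F^j$. Set $y:=y_1+y_2$.
\end{proof}

Given a multiplet $U$, let $B_{\mathrm{YM}}(\g,U,N)$ be the completed free graded commutative algebra on all derivatives of
the components of a $\g$-valued covector $A_\mu$, a $U$-valued field $\psi$ and an $N^\ast$-valued field $\sigma$ of ghost number zero,
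and of a $\g$-valued scalar $c$ and an $N^\ast$-valued field $\xi$ of ghost number one. We endow it with the differential
\begin{flalign}\label{eqn:YMBRST}
sc=-\tfrac{1}{2}\,[c,c]~~,\quad sA_\mu=\partial_\mu c+[A_\mu,c]~~,\quad s\psi=-c\cdot\psi~~,\quad s\sigma=\xi~~,\quad s\xi=0\quad.
\end{flalign}
This is the off-shell BRST algebra of a Yang-Mills connection $A$ with matter $\psi$ and a Stueckelberg pair $(\sigma,\xi)$.
\begin{theo}\label{theo:YM}
Consider an interacting theory with one generation of ghosts whose linearization is extendable and whose gauge Lie algebra $\g$ is
finite-dimensional and semisimple. Then there are a multiplet $U$ and a continuous surjective algebra morphism
\begin{flalign}
\Theta\,:\,B_{\mathrm{YM}}(\g,U,N)~\longrightarrow~B
\end{flalign}
that commutes with $s$, $G$ and the $\partial_\mu$, and whose kernel is the closed ideal generated by its elements of ghost number zero.
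In other words, the theory is obtained from \eqref{eqn:YMBRST} by imposing a gauge and Poincar\'e invariant system of field equations.
\end{theo}
\begin{proof}
We construct elements of $B$ that satisfy \eqref{eqn:YMBRST}, starting with the ghost.
Suppose that $c$ is admissible with $\Omega(c)\in F^j$. For $j=2$ we take $c=c_1$, and then $[\Omega(c)]=0$ by the definition of the Lie bracket.
For every $j\geq 2$, Lemma \ref{lem:step} applied to $x=\Omega(c)$ thus gives $y\in F^{\max(2,j-1)}$ with
\begin{flalign}
\Omega(c-y)\,=\,\Omega(c)-s_cy+\tfrac{1}{2}\,[y,y]\,\in\,F^{j+1}\quad.
\end{flalign}
Iterating and using completeness, we obtain an admissible $c$ with $\Omega(c)=0$, and hence $s_c^2=0$.
\sk

Differentiating $\Omega(c)=0$ gives $s_c(\partial_\mu c)=0$. The class of $\partial_\mu c\in F^1$ vanishes by \eqref{eqn:ghostsplitting}.
Iterating Lemma \ref{lem:step} for the multiplet of $\g$-valued covectors, we find $A_\mu\in F^1$ with $s_cA_\mu=\partial_\mu c$.
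This is the second identity in \eqref{eqn:YMBRST}.
\sk

By Lemma \ref{lem:E1}, the $R$-module $H_0(C)$ is generated by a finite-dimensional subspace that is stable under $\g$ and $G$.
Let $U$ be its dual. The inclusion of this subspace is a $\g$-invariant element of $(S^1\otimes U)^G$, which we lift to
$\psi^\prime\in F^1(B^0\otimes U)^G$. By $\g$-invariance, $s_c\psi^\prime\in F^2$ has vanishing class.
Iterating Lemma \ref{lem:step} gives $y\in F^2$ with $s_cy=s_c\psi^\prime$, and $\psi:=\psi^\prime-y$ satisfies the third identity.
Finally, by \eqref{eqn:ghostsplitting} there is $\sigma\in(C_0\otimes N^\ast)^G$ such that $\dd\sigma$ is the inclusion of $N$,
and we set $\xi:=s\sigma$. These elements define $\Theta$.
\sk

By \eqref{eqn:ghostsplitting}, the linear parts of the derivatives of $c$ and $\xi$ form a basis of $C_{-1}$,
and $\dd$ maps the span of the linear parts of the derivatives of $A$ and $\sigma$ onto $\dd C_0$.
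The linear parts of the derivatives of $\psi$ span $H_0(C)$. So the image of $\gr\,\Theta$ contains the generators
$C_{-1}$ and $C_0/\dd C_1$ of $\gr\,B$, and by completeness $\Theta$ maps $F^j$ onto $F^j$ for all $j$.
Let $B^\prime$ be the quotient of $B_{\mathrm{YM}}(\g,U,N)$ by the closed ideal generated by the ghost number zero part of $\ker\Theta$.
Then $B^\prime\to B$ is a filtered isomorphism in ghost number zero. Both $\gr\,B^\prime$ and $\gr\,B$ are exterior algebras over
their parts of ghost number zero, and we have seen that the spaces of ghost generators are mapped isomorphically.
Hence $\gr\,B^\prime\to\gr\,B$ is an isomorphism, and so is $B^\prime\to B$.
\end{proof}

\begin{rem}
Extendability cannot be dropped. Conformal gravity in four dimensions, expanded around $\bbM$, has the
semisimple gauge Lie algebra $\mathfrak{so}(2,4)$ of conformal Killing fields. The Lorentz group acts non-trivially on it,
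whereas the ghost $c$ in \eqref{eqn:YMBRST} is a scalar. Semisimplicity is used in Lemmas \ref{lem:E1} and \ref{lem:step}.
For other gauge Lie algebras, and for higher gauge theories, Theorem \ref{theo:pforms} and Proposition \ref{propo:Lie} still apply,
but we do not claim a non-linear normal form.
\end{rem}


\section{\label{sec:example}Example: \texorpdfstring{$p$}{p}-form gauge theories and their twists}
We illustrate our results by the $p$-form generalizations of the model studied in \cite{LinearYM,BFS}.
For $0\leq p\leq m-1$, consider the natural complex
\begin{flalign}\label{eqn:pform}
\LLL^p(M)\,:=\,\Big(\stackrel{(-p)}{\Omega^0_\cc(M)}\,\stackrel{\delta}{\longleftarrow}\,\cdots\,\stackrel{\delta}{\longleftarrow}\,
\stackrel{(0)}{\Omega^p_\cc(M)}\,\stackrel{\delta\dd}{\longleftarrow}\,\stackrel{(1)}{\Omega^p_\cc(M)}\,\stackrel{\dd}{\longleftarrow}\,\cdots\,
\stackrel{\dd}{\longleftarrow}\,\stackrel{(p+1)}{\Omega^0_\cc(M)}\Big)\quad,
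\end{flalign}
where the brackets show the degrees, $\dd$ now denotes the de Rham differential and $\delta$ is the codifferential.
The d'Alembert operator is null-homotopic on this complex via a natural differential operator, and this
implies the homotopy time-slice axiom \cite{BMS,BMS2}. So $\LLL^p$ is a linear theory, and it satisfies descent by Remark \ref{rem:descent}.
For $p\geq 1$ its $G$-complex is $\bbR$ in degree $-p$ with the trivial action. Theorem \ref{theo:rigidity} (c) then reduces to
Poincar\'e duality, and for $p=1$ Corollary \ref{cor:rce} recovers the statement on ghost homology in \cite[Section 6]{BFS}.
The field strengths of plane waves with null momentum $\zeta$ are the $(p+1)$-forms annihilated by both exterior and interior
multiplication with $\zeta$. They form the space $\bigwedge^p(\zeta^\perp/\bbC\zeta)=\bigwedge^p\bbC^{m-2}$,
on which the subgroup $\bbC^{m-2}$ of the stabilizer acts trivially. This proves the last claim of Theorem \ref{theo:particles}.
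\sk

Non-trivial twists occur in theories with propagating fields. Let $m\geq 5$ and let $p_1\in\Omega^4(M)$ be the first Pontryagin form of the metric.
Consider a $1$-form $A$ and a $4$-form $A^\prime$ with gauge transformations and field equations
\begin{flalign}
A\mapsto A+\dd c~~,\quad A^\prime\mapsto A^\prime+\dd c^\prime-c\,p_1~~,\qquad \delta\dd A=0~~,\quad\delta(\dd A^\prime+p_1\wedge A)=0\quad.
\end{flalign}
The corresponding complex $\LLL$ of linear observables is a natural extension $0\to\LLL^1\to\LLL\to\LLL^4\to 0$.
Hence it is a linear theory with finite ghost sector that satisfies descent. For connected $M$, the connecting homomorphism
\begin{flalign}
H_0(\LLL^4(M))~\longrightarrow~H_{-1}(\LLL^1(M))=\bbR~~,\quad[\varphi]~\longmapsto~\pm\int_M p_1\wedge\ast\varphi
\end{flalign}
is non-zero precisely when $p_1$ is not exact. This happens for the Cauchy surface $\bbC P^2\times\bbR^{m-5}$.
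In that case $H_{-1}(\LLL(U))=\bbR$ is mapped to zero in $H_{-1}(\LLL(M))$, for every $U\in\DD_M$.
By Theorem \ref{theo:rigidity} (c), this is impossible if $G$ acts trivially on $V$.
\sk

The range of degrees in Theorem \ref{theo:connectivity} is optimal. The homology of $\LLL^{m-1}(\bbM)$
is $\bbR$ in degrees $0$ and $1-m$, and it vanishes otherwise. The class in degree $0$ is the constant field strength $E=\ast\,\dd A$.
If $\nu$ were $(m+1)$-connected, the proofs of Theorem \ref{theo:rigidity} and Corollary \ref{cor:rce} would apply to the whole complex
$\LLL^{m-1}$ and show that its RCE is trivial in degree $0$ on every spacetime. But if $M$ has a compact Cauchy surface $\Sigma$, then by Stokes' theorem
the RCE changes the observable $\int_\Sigma A$ by $\pm E\int_M(\mathrm{vol}_{g+h}-\mathrm{vol}_g)$.
For $m=2$, this example is linear Yang-Mills theory itself.
\sk

Finally, let $C$ be the Minkowski complex of linearized gravity. Then $H_{-1}(C)$ is dual to the space of Killing vector fields,
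on which the Lorentz group acts non-trivially. By Lemma \ref{lem:trivial}, $C$ is not extendable in any dimension.
The same holds for massless fields of higher spin, with traceless Killing tensors in place of Killing vectors.
This does not exclude such theories on a restricted class of backgrounds, such as Einstein spacetimes,
since both Proposition \ref{propo:deformation} and Theorem \ref{theo:connectivity} rely on the freedom to deform the metric.


\appendix

\section{\label{app:quoted}Results from the literature}
For the convenience of the reader, we state the external results that enter the proofs.
\begin{enumerate}[label=(A\arabic*)]
\item\label{item:shape} {\em Sheaves on manifolds.} A morphism of $\infty$-sheaves on the site of smooth manifolds is an equivalence
if it is one on the stalks at $0\in\bbR^k$, for all $k$, and these stalks preserve colimits \cite[Appendix A]{ADH}.
The {\em shape} of an $\infty$-sheaf $Y$ is the realization of the simplicial space of its sections over the extended simplices.
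The shape functor is a left adjoint and it sends a manifold to its homotopy type \cite[Section 1]{BBP}.
For a sheaf of sets $Y$, homotopy classes of maps from a manifold $T$ to the shape of $Y$ are in natural bijection with
$Y(T)$ modulo concordance, see \cite[Appendix A]{MadsenWeiss} and \cite[Theorem 1.1]{BBP}.
Here two sections are concordant if they are the restrictions to $T\times\{0\}$ and $T\times\{1\}$ of a section over $T\times\bbR$.

\item\label{item:GP} {\em Gromov-Phillips theorem} \cite{Gromov,Phillips}. Let $V$ be a manifold without compact components
and let $W$ be a foliated manifold with normal bundle $\mathcal{V}$. Every bundle map $TV\to\mathcal{V}$ that is surjective on fibers
is homotopic, through such maps, to the one induced by the differential of a smooth map $V\to W$ that is transverse to the foliation.

\item\label{item:SvK} {\em Seifert-van Kampen theorem} \cite[Theorem A.3.1]{Lurie}. Let $\mathcal{U}$ be a poset of open subsets of a
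topological space $X$, such that for each $x\in X$ the subposet of sets containing $x$ has a contractible nerve.
Then $\hocolim_{U\in\mathcal{U}}\,U\to X$ is a weak equivalence.

\item\label{item:flat} {\em Flatness} \cite{Malgrange}. The space $C^\infty_\cc(\bbR^m)$ is a flat module over the algebra of constant coefficient
differential operators.

\item\label{item:duality} {\em Local duality} \cite{Hartshorne}. For a finitely generated module $H$ over the algebra $R$ of polynomials on $\bbC^m$
and for $j\geq 1$, there are canonical, hence equivariant, isomorphisms
\begin{flalign}
H^j\big(\bbC^m\setminus\{0\},H\big)\,\cong\,H^{j+1}_\m(H)\,\cong\,\Hom_R\big(\Ext_R^{m-j-1}(H,R),H^m_\m(R)\big)\quad.
\end{flalign}
The submodule of $H^m_\m(R)$ annihilated by $\m$ is one-dimensional, and $\mathrm{SL}(m,\bbC)$ acts trivially on it.

\item\label{item:Bott} {\em Bott's theorem} \cite{Bott}. Write the weights of $\mathrm{SO}(m,\bbC)$ as $\mu=(\mu_0,\dots,\mu_{r-1})$ with
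$r=\lfloor m/2\rfloor$, and let $\rho_i=\frac{m}{2}-1-i$. The irreducible homogeneous vector bundles $\mathcal{E}_\mu$ on the
quadric $Q\subseteq\bbC P^{m-1}$ are labeled by the highest weights $\mu=(k,\lambda)$ of the duals of their fibers, where $k\in\bbZ$ and
$\lambda$ is dominant for $\mathrm{SO}(m-2,\bbC)$. If $w(\mu+\rho)-\rho$ is dominant for a Weyl group element $w$ of length $j$, then
$H^j(Q,\mathcal{E}_\mu)$ is dual to the irreducible representation with this highest weight.
\end{enumerate}


\begin{thebibliography}{BSW19}

\bibitem[ADH21]{ADH}
A.~Amabel, A.~Debray and P.~J.~Haine,
``Differential cohomology: Categories, characteristic classes, and connections,''
arXiv:2109.12250 [math.AT].

\bibitem[BBH00]{BBH}
G.~Barnich, F.~Brandt and M.~Henneaux,
``Local BRST cohomology in gauge theories,''
Phys.\ Rept.\ {\bf 338}, 439--569 (2000)
[hep-th/0002245].

\bibitem[BCM22]{BCM}
V.~Benedetti, H.~Casini and J.~M.~Mag\'an,
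``Generalized symmetries and Noether's theorem in QFT,''
JHEP {\bf 08}, 304 (2022)
[arXiv:2205.03412 [hep-th]].

\bibitem[BBS19]{LinearYM}
M.~Benini, S.~Bruinsma and A.~Schenkel,
``Linear Yang-Mills theory as a homotopy AQFT,''
Commun.\ Math.\ Phys.\ {\bf 378}, 185--218 (2019)
[arXiv:1906.00999 [math-ph]].

\bibitem[BCS23]{BCS}
M.~Benini, V.~Carmona and A.~Schenkel,
``Strictification theorems for the homotopy time-slice axiom,''
Lett.\ Math.\ Phys.\ {\bf 113}, 20 (2023)
[arXiv:2208.04344 [math-ph]].

\bibitem[BMS23]{BMS}
M.~Benini, G.~Musante and A.~Schenkel,
``Green hyperbolic complexes on Lorentzian manifolds,''
Commun.\ Math.\ Phys.\ {\bf 403}, 699--744 (2023)
[arXiv:2207.04069 [math-ph]].

\bibitem[BMS24]{BMS2}
M.~Benini, G.~Musante and A.~Schenkel,
``Quantization of Lorentzian free BV theories: factorization algebra vs algebraic quantum field theory,''
Lett.\ Math.\ Phys.\ {\bf 114}, 36 (2024).

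\bibitem[BSW19]{BSWhomotopy}
M.~Benini, A.~Schenkel and L.~Woike,
``Homotopy theory of algebraic quantum field theories,''
Lett.\ Math.\ Phys.\ {\bf 109}, 1487 (2019)
[arXiv:1805.08795 [math-ph]].

\bibitem[BS05]{BernalSanchez}
A.~N.~Bernal and M.~S\'anchez,
``Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes,''
Commun.\ Math.\ Phys.\ {\bf 257}, 43--50 (2005).

\bibitem[BBP24]{BBP}
D.~Berwick-Evans, P.~Boavida de Brito and D.~Pavlov,
``Classifying spaces of infinity-sheaves,''
Algebr.\ Geom.\ Topol.\ {\bf 24} (2024)
[arXiv:1912.10544 [math.AT]].

\bibitem[Bot57]{Bott}
R.~Bott,
``Homogeneous vector bundles,''
Ann.\ of Math.\ {\bf 66}, 203--248 (1957).

\bibitem[Bra97]{Brandt}
F.~Brandt,
``Local BRST cohomology and covariance,''
Commun.\ Math.\ Phys.\ {\bf 190}, 459--489 (1997)
[hep-th/9604025].

\bibitem[BFS22]{BFS}
S.~Bruinsma, C.~J.~Fewster and A.~Schenkel,
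``Relative Cauchy evolution for linear homotopy AQFTs,''
Commun.\ Math.\ Phys.\ {\bf 392}, 621--657 (2022)
[arXiv:2108.10592 [math-ph]].

\bibitem[BFV03]{BFV}
R.~Brunetti, K.~Fredenhagen and R.~Verch,
``The generally covariant locality principle: A new paradigm for local quantum field theory,''
Commun.\ Math.\ Phys.\ {\bf 237}, 31 (2003)
[math-ph/0112041].

\bibitem[CDI19]{CDI}
C.~C\'ordova, T.~T.~Dumitrescu and K.~Intriligator,
``Exploring 2-group global symmetries,''
JHEP {\bf 02}, 184 (2019)
[arXiv:1802.04790 [hep-th]].

\bibitem[Few15]{FewsterSplit}
C.~J.~Fewster,
``The split property for locally covariant quantum field theories in curved spacetime,''
Lett.\ Math.\ Phys.\ {\bf 105}, 1633--1661 (2015).

\bibitem[Few18]{FewsterCM}
C.~J.~Fewster,
``An analogue of the Coleman-Mandula theorem for quantum field theory in curved spacetimes,''
Commun.\ Math.\ Phys.\ {\bf 357}, 353--378 (2018)
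[arXiv:1609.02705 [math-ph]].

\bibitem[FNW81]{FNW}
S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald,
``Singularity structure of the two-point function in quantum field theory in curved spacetime, II,''
Annals Phys.\ {\bf 136}, 243--272 (1981).

\bibitem[Gro69]{Gromov}
M.~L.~Gromov,
``Stable mappings of foliations into manifolds,''
Izv.\ Akad.\ Nauk SSSR Ser.\ Mat.\ {\bf 33}, 707--734 (1969).

\bibitem[Hae71]{Haefliger}
A.~Haefliger,
``Homotopy and integrability,''
in: {\it Manifolds -- Amsterdam 1970},
Lecture Notes in Mathematics {\bf 197}, 133--163, Springer Verlag, Berlin (1971).

\bibitem[Har67]{Hartshorne}
R.~Hartshorne,
{\it Local cohomology},
Lecture Notes in Mathematics {\bf 41}, Springer Verlag, Berlin (1967).

\bibitem[Hur81]{Hurder}
S.~Hurder,
``On the homotopy and cohomology of the classifying space of Riemannian foliations,''
Proc.\ Amer.\ Math.\ Soc.\ {\bf 81}, 485--489 (1981).

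\bibitem[Lur17]{Lurie}
J.~Lurie,
{\it Higher algebra}, version of September 2017.

\bibitem[MW07]{MadsenWeiss}
I.~Madsen and M.~Weiss,
``The stable moduli space of Riemann surfaces: Mumford's conjecture,''
Ann.\ of Math.\ {\bf 165}, 843--941 (2007).

\bibitem[Mal63]{Malgrange}
B.~Malgrange,
``Syst\`emes diff\'erentiels \`a coefficients constants,''
S\'eminaire Bourbaki, exp.\ no.\ 246 (1962/63).

\bibitem[Phi70]{Phillips}
A.~Phillips,
``Smooth maps transverse to a foliation,''
Bull.\ Amer.\ Math.\ Soc.\ {\bf 76}, 792--797 (1970).

\bibitem[Wal86]{Wald}
R.~M.~Wald,
``Spin-two fields and general covariance,''
Phys.\ Rev.\ D {\bf 33}, 3613--3625 (1986).

\bibitem[WW80]{WeinbergWitten}
S.~Weinberg and E.~Witten,
``Limits on massless particles,''
Phys.\ Lett.\ B {\bf 96}, 59--62 (1980).

\bibitem[Wei00]{Weinstein}
A.~Weinstein,
``Linearization problems for Lie algebroids and Lie groupoids,''
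Lett.\ Math.\ Phys.\ {\bf 52}, 93--102 (2000).

\end{thebibliography}
\end{document}
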